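\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Rep}{\mathcal R}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Explosion thresholds for a non-abelian sandpile]{The lowest and highest explosion thresholds of a non-abelian sandpile growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the splitting model, a pile at the origin of $\Z^d$ spreads over a constant background $h$ by Zhang's toppling rule. Fey and Liu conjectured that one critical value of $h$, the same for all splitting orders, separates stabilization from explosion. We disprove this in every dimension $d\ge2$ and locate the two extreme thresholds. Some order produces an explosion if and only if $h>1/2$. The threshold above which all orders explode is $1-\frac1{2d-1}+O(d^{-3})$. In the plane, the conjectured value $2/3$ lies strictly between the two. We also prove, for $d \ge 2$, the conjecture of Fey and Liu on the growth rate for $h<1/2$.
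\end{abstract}

\maketitle

\section{Introduction}

Place mass $n$ at the origin of $\Z^d$ and mass $h<1$ everywhere else. A site holding mass $1$ or more is unstable, and it may \emph{split}: it gives away everything it has, in equal shares, to its $2d$ neighbors. In each step some set of unstable sites splits, and no unstable site is left waiting forever. This is the splitting model of Fey and Liu \cite{FL}, a growth model built on the toppling rule of Zhang \cite{Z}.

For which $h$ can a large pile set off an \emph{explosion}, in which every site splits infinitely often? For which $h$ must it do so? Are these the same question?

In the abelian sandpile they are, because the order of topplings has no effect on the outcome. Fey, Levine and Peres \cite{FLP} showed that a constant background of at most $2d-2$ grains never explodes, while a background of $2d-1$ grains does; for random backgrounds see also \cite{BR}. Zhang's rule is not abelian. Fey, Liu and Meester \cite{FLM} gave a configuration on $\Z$ whose fate depends on the order. For a single pile on a constant background, however, the threshold on $\Z$ is $1/2$ for all orders \cite{FL}.

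In higher dimensions, Fey and Liu proved that no order explodes if $h<1/2$, and that all orders explode if $h\ge1-\frac1{2d}$. For the parallel order, in which all unstable sites split at once, they lowered the second bound to $13/19$ in the plane, and in general to a constant between $1-\frac1d$ and $1-\frac3{4d+2}$. They conjectured that there is a single critical value $h_c(d)$, independent of the order, and, on the basis of simulations, that $h_c(2)=2/3$ \cite[Conjecture 7.1]{FL}. We know of no later progress on this conjecture.

We show that there is no such value, and that the gap between their two general bounds is almost entirely real. Our main result, Theorem \ref{low}, is that every background above $1/2$ explodes for a suitable order, in every dimension. Theorem \ref{high} provides orders that stabilize arbitrarily large piles on backgrounds within $O(d^{-2})$ of $1-\frac1{2d}$, where the parallel order explodes. Both constructions use the freedom, present in the definition in \cite{FL}, to let neighboring sites split in the same step. We do not determine the threshold of the parallel order itself.

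The value $1/2$ comes from counting edges, an argument used for the abelian sandpile in \cite{LBR} and for Zhang's rule in \cite{FLM,FL}. There are stationary configurations of density $1/2$ that stay active forever \cite{FLM}. Our task is to grow a nearly optimal active region from one finite pile, and to move the surplus mass out to its boundary, against the density gradient. Transport by freely chosen topplings has been studied by Florescu, Peres and R\'acz \cite{FPR}. In their setting a site may topple any part of its mass, whereas here it must hold at least $1$ and must give it all away.

Section \ref{defs} contains definitions, and Section \ref{results} the results and two short proofs. We construct the exploding order in Section \ref{explode} and the stabilizing order in Section \ref{stabilize}. Section \ref{growth} treats the growth rate, and Section \ref{open} lists open problems.

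\section{Definitions}\label{defs}

Throughout, $d\ge2$ and $q=\frac1{2d}$. We write $|x|$ for the Euclidean norm, $\|f\|$ for the supremum norm, and $s(x)=x_1+\dots+x_d$. Distances between sites are graph distances. A set is \emph{independent} if no two of its sites are adjacent, and \emph{$\ell$-periodic} means invariant under $\ell\Z^d$. Let
$$
Pf(x)=q\sum_{y\sim x}f(y),\qquad \Delta f=Pf-f.
$$

A configuration is a function $\eta:\Z^d\to\R$. \emph{Splitting} a set $A$ replaces $\eta$ by $\eta+\Delta(\eta\ind_A)$. For $x\in A$ we call $\eta(x)$ the \emph{mass of the split}, and we call the share $q\eta(x)$ sent to each neighbor a \emph{packet}. A \emph{schedule} is a sequence of sets, its \emph{steps}, which are split in turn. It is \emph{legal} for $\eta$ if every split has mass at least $1$. Its \emph{odometer} is the total mass emitted by each site. If the configuration is written as $\rho+\Delta v$ with a fixed function $\rho$, then splitting $A$ amounts to the substitution
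\begin{equation}\label{update}
v(x)\ \leftarrow\ \rho(x)+Pv(x),\qquad x\in A,
\end{equation}
which increases $v(x)$ by the mass of the split. We will use three simple facts.

\emph{Monotonicity.} A fixed schedule acts linearly and preserves inequalities. So if it is legal for $\eta$, it is legal for every $\eta'\ge\eta$.

\emph{Locality.} The mass at $x$ after $j$ steps depends only on the initial masses within distance $j$ of $x$. To \emph{truncate} a schedule to a set $X$, keep in step $j$ only the sites at distance at least $j$ from $\Z^d\setminus X$. By induction, this changes neither the masses of the remaining splits, nor the masses after $j$ steps at distance more than $j$ from $\Z^d\setminus X$.

\emph{Packets.} The mass at a site that has split is the sum of the packets it has received during or after its last split. In a legal schedule each packet is at least $q$. In particular, once an end of an edge has split, a packet sent along that edge rests at one of its ends.

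Let $\eta_n^h$ equal $n$ at the origin and $h<1$ elsewhere. A \emph{splitting order} is a rule that chooses the next step, possibly at random, from the sets of unstable sites seen so far. The step must be a nonempty set of unstable sites whenever there are any, and every unstable site must eventually split. Starting from $\eta^h_n$, let $\T_t$ be the set of sites that have split by time $t$, and let $\T=\bigcup_t\T_t$. We say that $\eta_n^h$ \emph{stabilizes} if each site splits finitely often. If one site splits infinitely often then so do its neighbors, so $\eta_n^h$ stabilizes whenever $\T$ is finite.

\begin{definition}
Given a splitting order, $h$ is \emph{robust} if $\eta_n^h$ almost surely stabilizes for every $n$, and \emph{explosive} if this fails for all sufficiently large $n$. We put
\begin{align*}
h_-(d)&=\inf\{h<1:\ h\text{ is explosive for some order}\},\\
h_+(d)&=\sup\{h<1:\ h\text{ fails to be explosive for some order}\}.
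\end{align*}
\end{definition}

The conjecture of Fey and Liu would give $h_-(d)=h_+(d)$, with common value $2/3$ for $d=2$.

\section{Main results}\label{results}

\begin{theorem}\label{low}
For every $d\ge2$ we have $h_-(d)=1/2$. More precisely:
\begin{enumerate}
\item Every $h\le1/2$ is robust for every splitting order.
\item Every $h\in(1/2,1)$ is explosive for some deterministic splitting order.
\end{enumerate}
\end{theorem}

Part 2 is proved in Section \ref{explode}. For $h<1/2$, part 1 is \cite[Theorem 3.2]{FL}, and keeping the boundary term in that argument gives the critical case.

\begin{proof}[Proof of Theorem \ref{low}, part 1]
Let $n\ge1$, and let $b_t$ be the number of edges with exactly one end in $\T_t$. There are $d|\T_t|+b_t/2$ edges that meet $\T_t$, and each accounts for a packet. Hence
$$
n-h\ \ge\ (\tfrac12-h)|\T_t|+\tfrac1{4d}\,b_t .
$$
So $b_t$ is bounded. Since $d\ge2$, so is $|\T_t|$.
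\end{proof}

To describe the other extreme, put $h^\dagger=1-\frac1{2d-1}$ and
$$
I_2=\Big[\frac{54}{79},\frac{128}{187}\Big),\qquad
I_d=\Big[1-\frac{2d+3}{2d(2d+1)},\ h^\dagger-(2d)^{-2d}\Big]\quad(d\ge3).
$$
For $d\ge3$ the length of $I_d$ is $\frac{2d-3}{2d(4d^2-1)}-(2d)^{-2d}$, which is positive.

\begin{theorem}\label{high}
Let $d\ge2$.
\begin{enumerate}
\item If $h\in I_d$, there is a deterministic splitting order for which $\T$ is finite for all sufficiently large $n$.
\item If $h\ge h^\dagger+d^{-d-1}$ and $n\ge2$, then $\T$ is infinite for every splitting order.
\item If $h\ge h^\dagger+\frac1{d(4d^2-1)}$, then $h$ is explosive for every splitting order.
\end{enumerate}
In particular, $h_+(d)=h^\dagger+O(d^{-3})$, and $h_-(d)<h_+(d)$ for every $d\ge2$.
\end{theorem}

In the plane we get
$$
h_-(2)=\tfrac12\ <\ \tfrac23\ <\ \tfrac{128}{187}\ \le\ h_+(2)\ \le\ \tfrac7{10}.
$$
By \cite[Theorem 3.2 and Proposition 5.2]{FL}, the parallel order explodes at $13/19\in I_2$, and on all of $I_d$ for $d\ge3$. Part 1 is proved in Section \ref{stabilize}. There and in the next proof we use
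$$
\theta=2d(1-h),\qquad \bar m=\frac{dh}{d-1}.
$$
A single split makes an untouched neighbor unstable exactly when its mass is at least $\theta$. The number $\bar m$ solves $m=h+2qm$. One computes
\begin{equation}\label{thetam}
\bar m-\theta=\frac{d(2d-1)}{d-1}(h-h^\dagger),\qquad
\bar m=\frac{2d}{2d-1}+\frac d{d-1}(h-h^\dagger).
\end{equation}

\begin{proof}[Proof of Theorem \ref{high}, parts 2 and 3]
Let $h\ge h^\dagger$ and $n\ge2$, and suppose that $\eta^h_n$ stabilizes. Since $\theta\le2$, every site with two neighbors in $\T$ is in $\T$. As $\T$ is connected, it is a product of intervals, possibly infinite \cite[Theorem 3.3]{FL}. It is not $\Z^d$, since otherwise a site whose last split is earliest would end with $2d$ packets. Call a site of $\T$ a boundary site if it has a neighbor outside $\T$. A boundary site emits less than $\theta$ in total. So it is not the origin, it splits exactly once, and its packet alone cannot make an untouched site unstable.

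Suppose that $\T$ is finite. Let $\mu_p$ be the least mass of a split at a site with at least $p$ coordinates at ends of their intervals. Then $\mu_1\ge1$. For $p\ge2$, all neighbors in $\T$ of such a site have at least $p-1$ such coordinates, and the site needs packets from two of them. Thus $\mu_p\ge h+\mu_{p-1}/d$, and
$$
\theta>\mu_d\ge\bar m-(\bar m-1)d^{1-d}.
$$
By \eqref{thetam} this forces $2d(h-h^\dagger)<d^{1-d}/(2d-1)$, so $h-h^\dagger<d^{-d-1}$. This proves part 2.

The hypothesis of part 3 says that $h+2q\ge\theta$. So a boundary site receives exactly one packet before it splits, and this packet does not come from a boundary site. Therefore adjacent boundary sites split in the same step. Steps are finite, so a facet of $\T$ is finite and has a corner. All neighbors in $\T$ of this corner are boundary sites, which is a contradiction.
\end{proof}

Our last result is Conjecture 7.2 of \cite{FL} for $d\ge2$. Fey and Liu proved it for $h<0$, together with an inner bound of the same order in $n$. Let $\omega_d$ be the volume of the unit ball.

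\begin{theorem}\label{ball}
Let $h<1/2$ and $0<\epsilon<\frac12-h$. There is a constant $C=C(d,h,\epsilon)$ such that for every $n$ and every splitting order, all $x\in\T$ satisfy
$$
|x|\le(\tfrac12-\epsilon-h)^{-1/d}\,(n/\omega_d)^{1/d}+C.
$$
\end{theorem}

\section{Explosions for \texorpdfstring{$h>1/2$}{h>1/2}}\label{explode}

In this section we prove Theorem \ref{low}, part 2. The idea is as follows. If all sites split over and over in a fixed cyclic order, with no two neighbors at once, then splits of mass $1$ require only density $1/2$. Such a region is rigid: all its sites must split equally often. A region in which all sites split together requires density $1$, but it allows one side to split once more than the other. We therefore use large cells of the first kind, separated by thin walls of the second kind. Each extra split damages a wall, and the main work is to repair it. With repairable walls we can make the odometer follow a prescribed smooth function, and we choose one whose support grows forever.

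\subsection{Following a target}

Where the density exceeds $1$, a target odometer is easy to follow.

\begin{lemma}\label{track}
Let $a\ge1$ and $\lambda>0$. Let $\psi$ be bounded above, with $\eta+\Delta\psi\ge a+\lambda$ on $\{\psi>0\}$, and put $J=\lceil\sup\psi_+/\lambda\rceil$. There is a schedule of $J+1$ independent steps, legal for $\eta$, whose odometer $u$ satisfies $u\ge\psi$ at the end. Each split has mass at least $a$, and occurs at a site where currently $u<\psi$. If $\eta$ and $\psi$ are $\ell$-periodic with $\ell$ even, then so is the schedule.
\end{lemma}

\begin{proof}
Let $\psi_j=\psi-\lambda(J-j)_+$. In step $j$, split the sites with $s(x)\equiv j\pmod 2$ and $u(x)<\psi_j(x)$. We claim that afterwards $u\ge\psi_j$ at all sites of this parity. Initially $u=0\ge\psi_0$. If $x$ splits in step $j$, then $\psi(x)>0$, and by induction the new value of $u(x)$ is
$$
\eta(x)+Pu(x)\ \ge\ \eta(x)+P\psi_{j-1}(x)\ \ge\ \psi_{j-1}(x)+a+\lambda\ \ge\ \psi_j(x)+a .
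$$
This proves the claim and shows that the split has mass at least $a$. Finally, $\psi_J=\psi_{J+1}=\psi$.
\end{proof}

The next lemma bounds the amount by which the target is overshot.

\begin{lemma}\label{over}
Run a finite legal schedule from $\rho+\Delta v_0$, updating $v$ by \eqref{update}. Let $b,C\ge0$, and suppose that $\rho\le b$ at all sites that split. Suppose that every site within distance $2r$ of $x$ has $v_0\le C$, and either ends with $v\le C$ or had $v<0$ just before its last split. Then at the end
$$
v(x)\le C+4db+(1-q)^r\sup v_+ .
$$
\end{lemma}

\begin{proof}
Note that $v$ never decreases. Let $V_j$ be the final maximum of $v_+$ within distance $2j$ of $x$. Take $j<r$ and a site $y$ within distance $2j$ of $x$ that had $v(y)<0$ just before its last split. Consider a neighbor $z$ of $y$ at that moment. If $z$ has not yet split, then $v(z)\le C$. Otherwise $v(y)$ was negative at the latest split of $z$, so $v(z)\le b+(1-q)V_{j+1}$. Hence
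$$
V_j\le\max\{C+b,\ 2b+(1-q)V_{j+1}\}.
$$
It follows that $V_j-C-4db\le(1-q)(V_{j+1}-C-4db)_+$, and we iterate.
\end{proof}

\subsection{Waves}

A \emph{ranking} is a map $c:\Z^d\to\{1,\dots,Q\}$. It is \emph{proper} if neighbors have different ranks. Its \emph{wave} is the schedule $c^{-1}(1),\dots,c^{-1}(Q)$. Put
$$
\pi(x)=\pi_c(x)=q\,\#\{y\sim x:\ c(y)\ge c(x)\}.
$$
Starting from $\pi$, every split of the wave has mass $1$, and the result is again $\pi$. Hence any number of waves is legal for any $\eta\ge\pi$. This is the analog of Dhar's burning test \cite{D}. Conversely, any legal wave results in a configuration $\eta\ge\pi$.

By \eqref{update}, a wave maps $\Delta g$ to $\Delta Wg$, where the averaging operator $W=W_c$ is defined recursively by
\begin{equation}\label{W}
Wg(x)=q\sum_{y\sim x,\ c(y)<c(x)}Wg(y)+q\sum_{y\sim x,\ c(y)\ge c(x)}g(y).
\end{equation}
If the splits of one wave have masses $m(x)$, then those of the next have masses $Wm(x)$. The following lemma is proved by the usual compactness argument for Liouville theorems.

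\begin{lemma}\label{mix}
Let $\mathcal C$ consist either of all proper rankings with a given $Q$, or of the translates of one nonconstant periodic ranking. Fix $r$. Then $W^{k'}g(x)-W^kg(y)\to0$ as $k\to\infty$, uniformly over $c\in\mathcal C$, $\|g\|\le1$, $|k'-k|\le1$ and $|x-y|\le r$.
\end{lemma}

\begin{proof}
The class $\mathcal C$ is translation invariant, and compact for pointwise convergence. So from any choice of $c_k\in\mathcal C$ and $\|g_k\|\le1$ we can extract a subsequence along which $c_k\to c$ and $W_{c_k}^{k+j}g_k\to f_j$ pointwise, for every $j\in\Z$. The limits satisfy $\|f_j\|\le1$ and $f_{j+1}=W_cf_j$.

The numbers $\sup_{c,g}\|W^{k+1}g-W^kg\|$ decrease to a limit $M$. Choosing near maximizers, we obtain a limit in which the functions $\phi_j=f_{j+1}-f_j$ satisfy $\phi_j\le M$ and $\phi_0(0)=M$. By \eqref{W}, if $\phi_j(x)=M$, then $\phi_j=M$ at the neighbors of $x$ of lower rank, and $\phi_{j-1}=M$ at the other neighbors. Take adjacent $y,z$ with $c(y)<c(z)$. Following a path from $0$, we find $\phi_j(z)=M$ for some $j$. Then $\phi_j(y)=M$, then $\phi_{j-1}(z)=M$, and so on. Since $f_j(z)$ is bounded, $M=0$.

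Therefore in every such limit, $f_j$ does not depend on $j$. By \eqref{W} it is a bounded harmonic function, so it is constant. The lemma follows.
\end{proof}

\begin{lemma}\label{equil}
Fix $Q$ and constants $\rho$ and $C$. The configuration obtained from $\rho+\Delta v$ by $k$ waves converges uniformly to $2\rho\pi$ as $k\to\infty$. The convergence is uniform over proper rankings and over $\|v\|\le C$.
\end{lemma}

\begin{proof}
For a proper ranking, $f=\frac12-\pi$ has the form $f(x)=q\sum_{y\sim x}a(x,y)$ with $a(x,y)=-a(y,x)=\pm\frac12$. Let $\tilde P=(I+P)/2$ be the lazy random walk. Summation by parts gives
$$
\|\tilde P^jf\|\le\sum_{x\sim y}|\tilde P^j(0,x)-\tilde P^j(0,y)|\longrightarrow0 .
$$
Also $f=\tilde P^jf-\frac12\Delta\sum_{i<j}\tilde P^if$. So for each $\epsilon>0$ we can write $\rho+\Delta v=2\rho\pi+\Delta g+e$, with $\|e\|\le\epsilon$ and with a bound on $\|g\|$ that depends only on $d,\epsilon,\rho,C$. The waves fix the first term. They take the second to $\Delta W^kg$, which tends to $0$ by Lemma \ref{mix}. Starting from $e$, the masses in the first wave are at most $Q\epsilon$ in absolute value, and later masses are averages of these. So the third term contributes at most $Q\epsilon$.
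\end{proof}

We now show that at any density above $1$, almost all sites can be made unstable at the same time.

\begin{lemma}\label{smooth}
Let $\rho>1$ and $C$ be constants, and let $R\ge4$ be even. There is a $k$ such that, whenever $0\le v\le C$, the configuration $\rho+\Delta v$ has a legal schedule of at most $k$ independent steps that leaves mass at least $1$ at every $x$ with $s(x)\not\equiv0\pmod R$. If $v$ is $\ell$-periodic and $R$ divides $\ell$, then the schedule is $\ell$-periodic.
\end{lemma}

\begin{proof}
Apply Lemma \ref{track} with $\psi=C+1-v$, $a=1$ and $\lambda=\rho-1$. Every site splits, within a bounded number of steps. Put two sites in the same class if they last split in the same step and are congruent modulo $R\Z^d$. The number $Q$ of classes is bounded, each class is independent, and each site has at most one neighbor in each class. Give the classes distinct ranks, in the order of their last splits. Counting packets, the current configuration satisfies $\eta\ge\pi_c$.

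We claim that we can exchange two consecutive ranks $j,j+1$ and reach $\eta\ge\pi_{c'}$ for the new ranking $c'$. First run waves of $c$ until $\eta\ge2\pi_c$. This is possible by Lemma \ref{equil}, since $\rho>1$, $\eta\ge0$, and the nonzero values of $\pi_c$ are at least $q$. Then run one wave of $c'$. The classes of rank below $j$ split with mass at least $2$. A site in the class that was moved forward lacks at most one of its packets, so it splits with mass at least $2q(2d-1)\ge1$. Every remaining site has $\pi_{c'}\le\pi_c$, so its split is legal too. This proves the claim.

After at most $Q^2$ exchanges, the classes are sorted according to $s(x)\equiv1,2,\dots,R\pmod R$. Run waves once more until $\eta\ge2\pi$. If $s(x)\not\equiv0$, then the $d$ sites $x+e_i$ have higher rank than $x$, so $\eta(x)\ge1$.

Each step increases $\sup v$ by at most $\rho$. So by induction, the number of waves needed at each stage is bounded in terms of $d,\rho,C,R$.
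\end{proof}

\subsection{Cells and walls}

Given $\ell$, a \emph{cell} is a cube $Y=x_Y+\{0,\dots,\ell-1\}^d$ with $x_Y\in\ell\Z^d$. Two cells \emph{touch} if their corners $x_Y$ differ by at most $\ell$ in each coordinate. A \emph{border} site is one with a neighbor in another cell. A site is \emph{deep} if none of its coordinates is $-2,-1,0$ or $1$ modulo $\ell$.

In the next proposition, $S$ is the set of wall sites, $S_0$ is the part of it that escapes damage, and $\Rep$ is the repair.

\begin{proposition}\label{repair}
Let $0<\delta\le1/3$. There are an $\ell$, two $\ell$-periodic sets $S_0\subset S$, and a finite $\ell$-periodic schedule $\Rep$ with independent steps, such that:
\begin{enumerate}
\item $S$ has density at most $\delta$, and each border site lies in $S$ or has all its neighbors in $S$;
\item each site of $S_0$ is deep and has all its neighbors in $S$;
\item $\Rep$ splits every site of $S$, and every site that is not deep;
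\item $\Rep$ is legal for $(1+\delta)\ind_{S_0}$, and leaves mass at least $1$ on $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an even $R\ge24/\delta$. Let $Z=\{s(x)\equiv0\}$ and $Z'=\{s(x)\equiv-1,0,1\}$, modulo $R$. There is an $R$-periodic function $g_0$ with $\max g_0=0$ and
$$
\Delta g_0=(1+\delta)(\ind_{Z'}-3/R),
$$
because the right side has mean zero. Let $k$ be given by Lemma \ref{smooth} for $\rho=1+\delta/2$ and $C=\|g_0\|+4d(3d+2)$. Choose an integer $b\ge k+5+\|g_0\|$, and let $w$ be the least integer with $\frac\delta4(w-3)\ge3d(2b+1)$. Let $\ell$ be a multiple of $R$ larger than $d(w+2b+4)/\delta$. Reading coordinates modulo $\ell$, put
\begin{align*}
S&=\{x\notin Z:\ x_i\in[-2,w+1]\text{ for some }i\},\\
S_0&=\{x\notin Z':\ x\text{ is deep, and }x_i\in[2,w]\text{ for some }i\}.
\end{align*}
Properties 1 and 2 follow directly.

Let $g:\Z\to\R$ be the $\ell$-periodic extension of
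$$
z\ \mapsto\ 3d\,\big(b+1-\dist(z,[2,w])\big)_+^2+\tfrac\delta4\big((z-2)(w-z)\big)_+ .
$$
Its second differences lie in $[-\delta/2,6d]$. They equal $6d$ on the \emph{margin}, by which we mean the integers at distance $1,\dots,b$ from $[2,w]$. Put $\psi(x)=g_0(x)+\sum_ig(x_i)$ and $\eta=(1+\delta)\ind_{S_0}$. We claim that
\begin{equation}\label{walldens}
1+\delta/2\ \le\ \eta+\Delta\psi\ \le\ 3d+2\qquad\text{on }X=\{\psi>0\}.
\end{equation}
The upper bound holds because $\eta+\Delta g_0\le2$. If a coordinate of $x\in X$ is in the margin, then $\Delta\psi(x)\ge3-\delta/2$. Otherwise $x$ is deep and has a coordinate in $[2,w]$. Then $\eta+\Delta g_0=(1+\delta)(1-3/R)\ge1+3\delta/4$ at $x$, and the terms $g(x_i)$ contribute at least $-\delta/4$. This proves \eqref{walldens}. By the choice of $b$, the set $X$ contains all sites within distance $k$ of $S$, and all sites that are not deep.

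The schedule $\Rep$ begins with that of Lemma \ref{track}, for $a=1$ and $\lambda=\delta/2$. This splits all of $X$, which gives property 3. Let $u$ be its odometer and $v=u-\psi$. Lemma \ref{over}, with $r\to\infty$, gives $0\le v\le C$. By \eqref{walldens}, the configuration is now at least $\rho+\Delta v$ on $X$. We finish $\Rep$ with the schedule of Lemma \ref{smooth} for $\rho+\Delta v$, truncated to $X$. Property 4 follows by monotonicity and locality.
\end{proof}

Let $V$ be the set of sites that $\Rep$ does not split. For the rest of this section, we fix the following nonconstant periodic ranking. The sites of $S$ have rank $1$. The even and odd sites of $V$ have ranks $2$ and $3$. Any other site has rank $3+j$ if its last split in $\Rep$ is in step $j$. Neighbors have equal rank only within $S$, so the mean $\beta$ of $\pi$ satisfies
\begin{equation}\label{beta}
\tfrac12\le\beta\le\tfrac12(1+\delta).
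\end{equation}
Let $\chi$ be the periodic function with $1+\Delta\chi=\pi/\beta$ and $\chi(0)=0$. Let $k_1$ be the number of steps in $\Rep$ and one wave together, and put
$$
\zeta=(1+\delta)\ind_{S_0}+\pi\ind_V,\qquad M_0=(2d)^{k_1}.
$$
A configuration is \emph{rich} on a set if every mass there is $0$ or at least $M_0$, and no two adjacent sites of the set are both empty.

\begin{lemma}\label{legal}
Suppose that $\eta\ge\zeta$, or that $\eta$ is rich on $\Z^d$. Then in $\Rep$ followed by any number of waves, every split has mass $0$ or at least $1$.
\end{lemma}

\begin{proof}
If $\eta\ge\zeta$, then $\Rep$ is legal and leaves at least $\pi$ everywhere. On $S$ this is property 4, and on $V$ no mass is lost. Any other site holds a packet from each neighbor of higher rank. So the waves are legal.

Suppose $\eta$ is rich. After $j$ steps each mass is $0$ or at least $q^jM_0$, which is at least $1$ for $j\le k_1$. No step creates two adjacent empty sites. Hence, after splitting a set $A$ that is independent or has no empty site, all neighbors of sites of $A$ are nonempty. By properties 3 and 4, each $x\in S$ has a neighbor that occurs in $\Rep$ after the last occurrence of $x$. So after $\Rep$ no site of $S$ is empty. The first step of the wave is $S$, and its other steps are independent. Therefore, after the first wave, every site with $\pi>0$ is nonempty. The configuration is then at least $\pi$, and all later waves are legal.
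\end{proof}

A split of mass $0$ has no effect, and we will delete such splits from our schedules.

\subsection{The exploding order}

\begin{proof}[Proof of Theorem \ref{low}, part 2]
Fix $\rho_0\in(\frac12,h)$. By \eqref{beta}, we can choose $\delta$ so small that $\rho_0/\beta\ge1+3\delta$. Put
$$
K=2+2dM_0/\delta,\qquad E=2K+K\|\chi\|+1 .
$$

\emph{The target.} Choose a smooth radial function $\varrho:\R^d\to[\rho_0,K]$, nondecreasing in the radius, whose mean over the unit ball is less than $h$, and which equals $K$ for $|\xi|\ge a_0$, where $a_0<1$. Let $F$ be the radial solution of $h+q\nabla^2F=\varrho$ in the unit ball that vanishes on the unit sphere. Its radial derivative is negative on $(0,1]$. Extend $F$ smoothly so that it is negative for $|\xi|>1$ and constant for $|\xi|\ge2$, and set
$$
U_t(x)=tF(x/\sqrt t).
$$
Then $\partial_tU_t(x)=G(x/\sqrt t)$, where $G=F-\frac12\xi\cdot\nabla F$ is bounded, and is at least some $G_0>0$ on the closed unit ball. Moreover,
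\begin{equation}\label{targetdens}
h+\Delta U_t(x)=\varrho(x/\sqrt t)+o(1)\qquad\text{for }|x|\le\sqrt t.
\end{equation}
Here and below, $o(1)$ refers to $t\to\infty$ with all other constants fixed, and is uniform in space. Fix $a_0<a_1<a_2<a_3<a_4<1$, and let $B_i(t)=\{x\in\Z^d:|x|\le a_i\sqrt t\}$.

We will start from $h+\Delta u_0$, where
$$
u_0(x)=\Big(U_{t_0}(x)+\frac{1+\delta}{1+3\delta}\,\varrho(x/\sqrt{t_0})\,\chi(x)\Big)_+ .
$$
This function has finite support. We write the current configuration as $\eta=h+\Delta u$, where $u$ is $u_0$ plus the odometer. The schedule consists of rounds, one for each $t=t_0,t_0+\tau,t_0+2\tau,\dots$, and each round has a bounded number of steps. The constant $\tau$ is chosen below, and $t_0$ is chosen large at the very end. Our induction hypothesis at $t$ is as follows.
\begin{enumerate}
\item[(H1)] $u\ge U_t-E$ everywhere.
\item[(H2)] No site with $|x|>\sqrt t$ has split. Every other site has $u\le U_t+E$, or had $u<U_t$ just before its last split.
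\item[(H3)] $\eta\ge\zeta$ on $B_2(t)$.
\item[(H4)] $\eta$ is rich on $B_3(t)\setminus B_1(t)$.
\end{enumerate}
At $t_0$, (H1) and (H2) are clear. On $B_3(t_0)$, with $\varrho$ evaluated at $x/\sqrt{t_0}$, we have
$$
h+\Delta u_0=\frac{2\delta}{1+3\delta}\,\varrho+\frac{1+\delta}{1+3\delta}\,\frac{\varrho\pi}\beta+o(1)\ \ge\ \frac{\delta\varrho}2+(1+\delta)\pi .
$$
Since $\pi=1$ on $S$, this gives (H3) and (H4).

Now assume the hypothesis at $t$, and put $v=u-U_t$. Each step raises $\sup u$ by at most $h$, so $\sup v=O(t)$. Also $u_0\le U_t+E$ for $|x|\le\sqrt t$. By (H1), (H2) and Lemma \ref{over}, with $r$ of order $\sqrt t$,
\begin{equation}\label{vbound}
|v|\le E_1:=E+4d(K+1)+1\qquad\text{on }B_4(t).
\end{equation}
Put $E_2=E_1+k_1(K+1)+K\|\chi\|$. By Lemma \ref{mix} there is a $k_2\ge1$ such that
\begin{equation}\label{flat}
|W^{k'}g(x)-W^kg(y)|\le\delta/2
\end{equation}
whenever $\|g\|\le E_2$, $k\ge k_2$, $|k'-k|\le1$ and $|x-y|\le2d\ell$. Choose $\tau$ with
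\begin{equation}\label{tau}
\tau G_0\ge2K(k_2+2)+2E_2+2E .
\end{equation}

\emph{Step 1: a reference run.} Consider, without regard to legality, the schedule $\Rep$ followed by $\lceil2\tau\|G\|\rceil+2$ waves, applied to $\eta$ on all of $\Z^d$. Let $k_3$ be its number of steps. For large $t$, a ball of radius at most $k_3$ that is contained in $B_3(t)$ lies in $B_2(t)$ or in $B_3(t)\setminus B_1(t)$. So by (H3), (H4), Lemma \ref{legal} and locality, all splits that survive truncation to $B_3(t)$ have mass $0$ or at least $1$.

Call a cell \emph{inner} if all sites within distance $k_3+2d\ell$ of it lie in $B_3(t)$. Fix an inner cell $Y$, and put $\rho=\varrho(x_Y/\sqrt t)$ and $\Gamma=\tau G(x_Y/\sqrt t)$. Then $1+3\delta\le\rho/\beta\le2K$. Within bounded distance of $Y$ we have $U_{t+\tau}-U_t=\Gamma+o(1)$, and by \eqref{targetdens} a split replaces $v(x)$ by $\rho+Pv(x)+o(1)$. Since $\rho+\Delta(\rho\chi)=\rho\pi/\beta$, a wave of the substitution $v\leftarrow\rho+Pv$ takes $\rho\chi$ to $\rho\chi+\rho/\beta$. By linearity, the value of $v$ after $\Rep$ and $k$ waves is
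\begin{equation}\label{vk}
v_k=k\rho/\beta+\rho\chi+W^kg+o(1)
\end{equation}
on $Y$ and the cells touching it, for some function $g$. By \eqref{vbound} we may take $\|g\|\le E_2$. By \eqref{flat}, the splits in these cells in a wave $k\ge k_2$ have mass
\begin{equation}\label{wavemass}
v_k-v_{k-1}\ \ge\ \rho/\beta-\delta\ \ge\ 1+2\delta .
\end{equation}

Let $N^*(Y)$ be the least number of waves after which $u(x_Y)\ge U_{t+\tau}(x_Y)$. By \eqref{tau} and \eqref{vk}, $k_2+1\le N^*(Y)\le2\tau\|G\|$. If an inner cell $Y'$ touches $Y$, then \eqref{flat} and \eqref{vk} give $v_{N^*(Y)+1}(x_{Y'})\ge v_{N^*(Y)}(x_Y)+1$. Hence $N^*(Y')\le N^*(Y)+1$.

\emph{Step 2: repair and waves.} For an inner cell $Y$, let $N(Y)$ be the minimum of $N^*(Y)$ and the number of moves between touching cells needed to reach a cell that is not inner. For other cells let $N(Y)=0$. Then $N$ differs by at most $1$ on touching cells. For a site $x$, let $N(x)$ be the value of $N$ on its cell, with one exception: for a border site $x\notin S$, put $N(x)=\min_{y\sim x}N(y)$. The neighbors of such a site are in $S$, and their cells touch each other. Any other edge between two cells has both ends in $S$. As $S$ has the lowest rank, for all $y\sim x$ we have
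\begin{equation}\label{compat}
N(y)\ge N(x)-1,\qquad\text{and}\qquad N(y)\ge N(x)\ \text{ if }c(y)<c(x).
\end{equation}

The round begins with $\Rep$, truncated to $B_3(t)$. It continues with the waves, but each site $x$ takes part only in the first $N(x)$ of them. By \eqref{compat} and induction, whenever $x$ splits, the values of $u$ at $x$ and its neighbors are those of the reference run. So all splits have the same mass as in that run. After deleting those of mass $0$, the schedule is legal.

In an inner cell $Y$, the function $v_k$ is nondecreasing in $k$. For $k=N^*(Y)-1$ and $k=N^*(Y)$, \eqref{flat} and \eqref{vk} give
$$
|v_k-\Gamma|\le\rho/\beta+\rho\|\chi\|+\delta\le E-\tfrac23\qquad\text{on }Y.
$$
At sites of $B_4(t)$ with $N(x)=0$ we have $v\le E_2<\tau G_0-E$. So at the end of Step 2,
\begin{equation}\label{after}
u\le U_{t+\tau}+E\ \text{ on }B_3(t),\qquad u\ge U_{t+\tau}-E\ \text{ on }B_2(t+\tau).
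\end{equation}
For the second inequality we used that $N=N^*$ on all cells near $B_2(t+\tau)$, when $t$ is large.

\emph{Step 3: the outer shell.} The round ends with the schedule of Lemma \ref{track} for $\psi=U_{t+\tau}-E-u$. By \eqref{after} and since $u\ge0$, the set $\{\psi>0\}$ lies in $\{a_2\sqrt{t+\tau}<|x|<\sqrt{t+\tau}\}$. There $\eta+\Delta\psi=h+\Delta U_{t+\tau}\ge K-1$, so we can take $\lambda=1$ and $a=K-2$. By (H1), $\psi\le\tau\|G\|$, so the number of steps is bounded.

We check the four parts of the hypothesis at $t+\tau$.
\begin{itemize}
\item (H1) holds by Lemma \ref{track}.
\item (H2) holds at sites that split in Step 3, again by Lemma \ref{track}. At the other sites of $B_3(t)$ it holds by \eqref{after}. The remaining sites have not split in this round. For those with $|x|\le\sqrt t$, use that $U_{t+\tau}\ge U_t$. For those with $\sqrt t<|x|\le\sqrt{t+\tau}$, use that $u=u_0\le E$.
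\item For (H3), note that all masses in $B_2(t+\tau)$ are nonnegative, and that Step 3 only adds to them. A deep site $x$ in this ball takes part in the same number of waves as its neighbors. By \eqref{wavemass}, it ends with mass at least $(1+2\delta)\pi(x)$. All sites of $S_0\cup V$ are deep, so $\eta\ge\zeta$.
\item For (H4), let $x$ be within distance $1$ of $B_3(t+\tau)\setminus B_1(t+\tau)$. We claim that $x$ has split, and that its last split had mass at least $K-2$. This is clear if $x$ split in Step 3. If not, then $v(x)\ge\tau G_0-E$ after Step 2. So $N(x)>0$, and \eqref{tau} and \eqref{vk} give $N(x)\ge k_2$. The claim now follows from \eqref{wavemass}, with $\rho=K$. A nonempty site of the annulus holds a packet from the last split of one of its neighbors, so its mass is at least $q(K-2)\ge M_0$. Each edge has a packet at one end, so $\eta$ is rich on the annulus.
\end{itemize}
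This completes the induction. We have built an infinite schedule of finite sets that is legal for $h+\Delta u_0$. Since $U_t(x)\to\infty$ for every $x$, (H1) shows that every site splits infinitely often.

It remains to start from $\eta^h_n$. Let $A_j$ be the set of sites within distance $j$ of $\{0,-e_1\}$. Split $\{0\}$, then $\{e_1\}$, and then $A_0,A_1,\dots,A_j$. By induction, afterwards every site of $A_{j+1}$ has mass at least $nq^{j+3}$, and all other sites have mass at least $h$. Fix $j$ so that $\Delta u_0$ vanishes outside $A_{j+1}$. For all large $n$ these steps are legal and lead to a configuration that is at least $h+\Delta u_0$. By monotonicity, we can continue with the infinite schedule. The required splitting order follows this schedule, skipping empty steps, and switches to the parallel order if a step is ever illegal.
\end{proof}

\section{A stabilizing order}\label{stabilize}

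In this section we prove Theorem \ref{high}, part 1. We first grow a very large cube, splitting each of its sites once. We then run waves on shrinking cubes, as in an abelian avalanche on the background $2d-2$ (compare \cite{FR}). These waves disperse the initial pile.

\subsection{Nested waves}

Let $\Lambda_k=\{-k,\dots,k+1\}^d$. \emph{Layer} $k$ is $\Lambda_k\setminus\Lambda_{k-1}$, and layer $0$ is $\Lambda_0$. The \emph{directions} of a site $x$ in layer $k$ are the vectors $\nu\in\{\pm e_1,\dots,\pm e_d\}$ with $x+\nu\notin\Lambda_k$. If $x$ has just one direction, then this is also a direction of each neighbor of $x$.

Given a ranking of $\Lambda_L$, the \emph{parents} of $x$ are its neighbors of lower rank, and $i(x)$ is their number. A \emph{seed} is a site outside $\Lambda_0$ with one parent. Our rankings will have these properties:
\begin{enumerate}
\item[(R1)] The origin comes first, the layers come in increasing order, and every site other than the origin has a parent.
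\item[(R2)] Every seed has just one direction.
\item[(R3)] Each site is adjacent to at most one seed in $\Lambda_{L-1}$ of each direction. The origin and the seeds are adjacent to none.
\end{enumerate}
For $j=1,\dots,L+1$, \emph{wave $j$} splits the sites of $\Lambda_{L+1-j}$ in order of rank. Put
$$
M^*=\frac{4d^2}{4d^2-2d-1}.
$$

\begin{lemma}\label{finish}
Suppose that wave $1$ is legal for $\eta_n^h$. Then all $L+1$ waves are legal. Suppose moreover that
\begin{enumerate}
\item[(a)] the splits in layer $L$ have mass less than $\theta$,
\item[(b)] the last split of each site has mass less than $M^*$,
\item[(c)] the seeds in layer $L$ are stable after the waves.
\end{enumerate}
Then splitting the unstable seeds once more gives a stable configuration.
\end{lemma}

\begin{proof}
From one split of a site to its next, it receives one packet from each neighbor, by (R1). So the waves are legal. A site outside $\Lambda_L$ receives at most one packet, and is stable by (a).

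Let $x$ be in layer $k$, with $p$ directions. After the waves, it holds one packet from each neighbor in $\Lambda_k$ that is not a parent. If $p=1$, it also holds one from its neighbor in $\Lambda_{k-1}$. So it has $2d-i(x)$ packets if $p=1$, and $2d-p-i(x)$ packets if $p\ge2$. All of them come from last splits, so they are smaller than $qM^*$. In particular, a seed has mass less than $(2d-1)qM^*$, and any other site has at most $2d-2$ packets.

Now split the unstable seeds, which lie in $\Lambda_{L-1}$ by (c). By (R3), all seeds are then stable. Any other site receives at most $p$ packets, and the origin receives none. So it ends with at most $2d-1$ packets, of which at most $2d-2$ come from the waves. Its mass is less than $(2d-2)qM^*+(2d-1)q^2M^*=1$.
\end{proof}

\subsection{The ranking}

To \emph{extend} a box to a larger box, we attach sides of thickness one in succession, giving all sites of a side the same new rank. Each new site then has exactly one parent in the larger box, and this parent is one step closer to the original box.

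We rank $\Lambda_0$ by extending $\{0\}$. We pass from $\Lambda_{k-1}$ to $\Lambda_k$ by attaching $2d$ sides in succession, one in each direction, and we call these \emph{faces}. Each site of a face has one neighbor in the preceding box, the site \emph{below} it. Within a face, we first rank a single site, and then extend it to the whole face. That site is a seed, and all other sites of the face have two parents.

Let $D=2d+6$ and $k_0=4D^2$. In each face of layer $k$, we give the seed the coordinates $(a_k,0,\dots,0)$ along the face, where
$$
a_k=(-1)^{k+1}\lceil k/2\rceil\quad(k\le k_0),\qquad a_k=D\cdot(k\bmod D)\quad(k>k_0).
$$
Seeds of the same direction are at distance at least $3$, and (R1)--(R3) hold. A seed outside $\Lambda_{k_0}$ is at distance at least $D$ from all other seeds, and at least $3D^2$ from all faces of other directions. For $L>k_0+1$ we make one modification, which preserves (R1)--(R3).

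\emph{If $d=2$}, we rank layer $L$ differently. On each of its four sides, mark the site adjacent to the seed of layer $L-1$, and one neighbor of that site in layer $L$. Mark also the four corners. All unmarked sites come first, with one rank, and they are seeds. The twelve marked sites share the next rank, and have two parents each.

\emph{If $d\ge3$}, we change the faces in the layers $k_0<k<L$. Use coordinates along the face. Extend the seed first to the pair $\{a_k\}\times\{0,1\}\times\{0\}^{d-3}$, and then along the first coordinate as far as $a_{k+1}$. In the last pair, delay the site $z=(a_{k+1},0,\dots,0)$ until just after its partner. Then extend this rectangle to the face. We call $z$ a \emph{trigger}. It has three parents, and it lies below the seed of the next layer. No other site changes its number of parents.

Take $n$ so large that the splits in $\Lambda_{k_0}$ in wave $1$ all have mass at least $2d$. Since $h+2q\ge1$, a site with at least two parents can split legally. So wave $1$ is legal provided that
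\begin{equation}\label{seedlegal}
\text{the site below each seed splits in wave $1$ with mass at least $\theta$.}
\end{equation}
Write the mass of the split of $x$ in wave $j$ as $\bar m(1+\varepsilon_j(x))$. Then $\varepsilon_{j+1}=W\varepsilon_j$, with $W$ as in \eqref{W}, and for $x\ne0$,
\begin{equation}\label{first}
\varepsilon_1(x)=q\,(i(x)-2)+q\sum_{y\text{ parent of }x}\varepsilon_1(y).
\end{equation}
Let $\varepsilon^*_1$ vanish on $\Lambda_{k_0}$ and solve \eqref{first} elsewhere. Put $\varepsilon_j^*=W^{j-1}\varepsilon_1^*$ and $\varepsilon^0_j=\varepsilon_j-\varepsilon_j^*$. Only $\varepsilon^0$ depends on $n$. Since $q\,i(x)\le\frac12$, in layer $k$ we have
\begin{equation}\label{decay}
0\le\varepsilon^0_1\le Cn2^{-k},
\end{equation}
with $C$ independent of $L$ and $n$.

\begin{lemma}\label{forget}
As $L\to\infty$, the value of $\varepsilon^0$ at the last split of each site tends to $0$, uniformly over sites and over bounded sets of $n$.
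\end{lemma}

\begin{proof}
Let $x$ be in layer $k$, so that its last wave is $j=L+1-k$. Run a simple random walk $X$ from $x$, with a counter that starts at $j$ and drops by one at each step that does not go to a parent. Let $T$ be the time at which the counter reaches $1$. By \eqref{W}, $\varepsilon_j^0(x)=\mathbb E\,\varepsilon_1^0(X_T)$. By \eqref{decay}, it suffices to show that $\mathbb P(X_T=y)\to0$ for each fixed $y$.

At each step the counter drops with probability at least $\frac12$, so $\mathbb P(T>3L)\to0$. If $X_T=y$, then $T\ge L-k$ and $T\ge k-|y|$, so $T\ge L/3$ for large $L$. The expected number of visits to $y$ between times $L/3$ and $4L$ is $O(L^{1-d/2})$. Given a visit between times $L/3$ and $3L$, it is at least $1$, and at least of order $\log L$ if $d=2$. So the probability of such a visit tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}, part 1]
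We check \eqref{seedlegal} and (a)--(c) with $\varepsilon^*$ in place of $\varepsilon$, with a margin in (a)--(c) that does not depend on $L$. Since $\varepsilon_1^0\ge0$, and by Lemma \ref{forget}, they then hold for the true masses once $L$ is large.

\emph{The case $d=2$.} Here $\bar m=2h$. Put $b=-4\varepsilon_1^*$. Outside $\Lambda_{k_0}$, we have $b(x)=2-i(x)+\frac14\sum_yb(y)$, summed over parents, so $b\ge0$. The mass $2h(1-b/4)$ is at least $\theta$ exactly when $b\le12-8/h$. The assumption $h\in I_2$ says that
$$
\tfrac8{27}\ \le\ 12-8/h\ <\ \tfrac5{16}.
$$
In the layers $k_0<k<L$ the seeds are far apart. So by induction on rank, $b\le\frac{28}{27}$ at seeds, $b\le\frac8{27}$ at sites with a seed as parent, and $b\le\frac4{27}$ at the other sites. No seed in these layers lies below another seed, so \eqref{seedlegal} holds.

In layer $L$, seeds have $b\ge1$. A marked site has one seed as parent, and its other parent is a seed or has a seed as parent. So it has $b\ge\frac14(1+\frac14)=\frac5{16}$. This gives (a). Since $\varepsilon_j^*\le0$ for all $j$, and $2h<\frac{16}{11}=M^*$, we get (b). A seed in layer $L$ ends with two packets from layer $L$ and one from below. So its mass is at most $\frac14(2\theta+2h)=2-\frac32h<1$, which is (c).

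\emph{The case $d\ge3$.} In wave $1$, a trigger whose parents split legally has mass at least $h+3q$. The lower bound on $h$ in $I_d$ says that $h+3q\ge\theta$. So \eqref{seedlegal} holds for the true masses, by induction on rank.

Let $\sigma=q^{2d+2}$. For a trigger $z$, let $H(z)$ be the set of sites of its face whose nearest point in the rectangle used to define $z$ is $z$ itself. This set is a box, and $z$ is its earliest site. Put $f(x)=q^{1+\dist(x,z)}$ for $x\in H(z)$, and $f=0$ outside these boxes. Put also
$$
\gamma_j=(j+1-2d)\,q^{j+2}\qquad(j\ge0).
$$
Then $\gamma_0=q^2-q$, $\gamma_j=q\gamma_{j-1}+q^{j+2}$, and $\gamma_j\le\sigma$. We claim that if $x\notin\Lambda_{k_0}$ is at distance $j$ from the seed of its face, then
\begin{equation}\label{wave1}
\varepsilon_1^*(x)\le f(x)+\gamma_j+\sigma .
\end{equation}
We use induction on rank. The site below $x$ has $\varepsilon_1^*\le q^{j+1}+3\sigma$. Indeed, it lies in $\Lambda_{k_0}$, or it lies at distance $j$ from the trigger of the preceding face of the same direction, or it lies in a face of another direction and has $f\le\sigma$. If $j\ge1$, then $x$ has a parent $y$ in its face at distance $j-1$ from the seed, and $f(x)=qf(y)$ unless $x$ is a trigger. If $x$ is a trigger, then $f(y)=0$, $f(x)=q(i(x)-2)$, and its third parent has $\varepsilon_1^*\le2\sigma$. In every case \eqref{first} gives $\varepsilon_1^*(x)\le f(x)+\gamma_j+6q\sigma$. Since $6q\le1$, this proves \eqref{wave1}.

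Layer $L$ has no triggers, so $\varepsilon_1^*\le2\sigma$ there. By \eqref{thetam}, $\bar m<\frac{2d}{2d-1}$ and $\theta-\bar m\ge q^{2d-1}>2\sigma\bar m$. This gives (a).

Next we bound wave $2$. Let $\bar f$ equal $f$ on the part of each $H(z)$ within distance $2d$ of $z$, and $0$ elsewhere. Then $\varepsilon_1^*\le\bar f+3\sigma$. We show by induction on rank that
$$
W\bar f\le A:=\frac{q^2}{1-6q^2}=\frac1{4d^2-6}.
$$
Except at triggers, $\bar f\le q^2\le A$. No neighbor of a trigger has the same rank as the trigger, so by \eqref{W} we only need to consider a parent $x$ of a trigger $z$. Within distance $3$ of $z$, the function $\bar f$ vanishes outside $H(z)$. The site $x$ and its parents have at most two parents each. They lie outside the box $H(z)$, so each has at most one neighbor in it. For $x$ this neighbor is $z$, and for a parent $y$ of $x$ it is not $z$. Hence $W\bar f(y)\le q(2A+q^2)\le3qA$, and $W\bar f(x)\le q(q+6qA)=A$, as required.

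Since $W$ averages, $\varepsilon_j^*\le A+3\sigma$ for all $j\ge2$. For $d\ge3$ we have $\frac1{4d^2-2d-1}-A\ge q^4>3\sigma$, and therefore
$$
\bar m(1+A+3\sigma)<\frac{2d}{2d-1}\Big(1+\frac1{4d^2-2d-1}\Big)=M^*.
$$
Together with the bound in layer $L$, this gives (b).

A seed in layer $L$ ends with $2d-2$ packets from its neighbors in the face, sent in wave $1$, and one packet from below, sent in wave $2$. The corresponding values of $\varepsilon^*$ add up to at most
$$
(2d-2)(\gamma_1+\sigma)+A+3\sigma\ \le\ -\tfrac49q+\tfrac15q+(2d+1)\sigma\ <\ 0 .
$$
So its mass is at most $(2d-1)q\bar m<1$, which is (c).

By Lemma \ref{finish}, in both cases we have a finite legal schedule that stabilizes $\eta_n^h$. Finally, a splitting order can choose $L$ from the unstable sets alone. The ranking of $\Lambda_{L-1}$ does not depend on $L$, so it can begin wave $1$ without knowing $L$. By \eqref{decay} and the bounds above, at some step $t$ a seed splits without making its neighbor in the next layer unstable. That split has mass at least $nq^t$, so $n<\theta q^{-t}$. The order then fixes an $L$ that works for all such $n$. If $n$ is too small and a step is illegal, or if the schedule ends with unstable sites left, it switches to the parallel order.
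\end{proof}

\section{The growth rate for \texorpdfstring{$h<1/2$}{h<1/2}}\label{growth}

The first half of the following proof is the averaging argument of Levine and Peres \cite{LP}, as adapted in \cite{FL}. The second half replaces the step of \cite{FL} that requires $h<0$.

\begin{proof}[Proof of Theorem \ref{ball}]
Constants depend only on $d,h,\epsilon$. Let $n\ge1$, $N=n-h$ and $\kappa=\frac12-h-\frac\epsilon2$. The set $\T$ is finite. The final configuration $\eta$ and the odometer $u$ satisfy
$$
\Delta u=\eta-h-N\ind_{\{0\}}\le1-h .
$$
By \cite[Theorem 1.3]{LP}, the fully occupied sites of the divisible sandpile with mass $m$ at the origin lie in the ball of radius $(m/\omega_d)^{1/d}+C$. Let $g$ be $\kappa$ times the odometer of this sandpile, for $m=N/\kappa$. Then $g\ge0$, it vanishes outside that ball, and $0\le\Delta g+N\ind_{\{0\}}\le\kappa$. Since $\Delta|x|^2=1$, we have $\sum g=\sum|x|^2\Delta g\le Cn^2$.

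Fix $k$ with $\frac k{2k+1}\ge\frac12-\frac\epsilon2$, and let a bar denote the average over the cube of radius $k$ about a site. If the cube about $x$ lies in $\T$, then the packets on its internal edges give $\bar\eta(x)\ge\frac k{2k+1}$, so $\Delta(\bar u-\bar g)(x)\ge0$. Otherwise the cube contains a zero of $u$. Since $qu(y)\le u(z)+1-h$ for $y\sim z$, we then have $\bar u(x)\le C$. By the maximum principle, $\bar u\le\bar g+C$ everywhere. Hence, with $r=(N/\kappa\omega_d)^{1/d}+C$,
$$
u(x)\le C_1\ \text{ for }|x|>r,\qquad\sum_{|x|\le r}u(x)\le Cn^2 .
$$

Now let $\phi(x)=e^{\lambda\xi\cdot x}$, where $|\xi|=1$ and $0<\lambda\le1$. Then $\Delta\phi\le\lambda^2\phi$. Each edge that meets $\T$ has a packet at one end, and $\phi$ changes by a factor at most $e^\lambda$ along an edge. Therefore
\begin{align*}
\big(\tfrac12e^{-\lambda}-h\big)\sum_{\T}\phi\ &\le\ \sum_{\Z^d}(\eta-h)\phi\ =\ N+\sum_{\Z^d} u\,\Delta\phi\\
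&\le\ Cn^2e^{\lambda r}+C_1\lambda^2\sum_{\T}\phi .
\end{align*}
For a small fixed $\lambda$, this gives $\sum_\T\phi\le Cn^2e^{\lambda r}$. As $\xi$ is arbitrary, $|x|\le r+C\log n+C$ for all $x\in\T$. Since $\kappa>\frac12-\epsilon-h$, the logarithm is absorbed in the stated bound.
\end{proof}

\section{Open problems}\label{open}

\subsection{Between the thresholds}

An exploding schedule remains legal when $h$ is raised. A stabilizing schedule need not remain legal when $h$ is lowered, and we have constructed one only for $h\in I_d$.

\begin{conjecture}
For every $h\in(\frac12,h^\dagger)$ there is a splitting order for which $h$ is robust.
\end{conjecture}

The exact value of $h_+(d)$ is also open, even for $d=2$.

\subsection{One site at a time}

Suppose that only one site may split in each step. Our walls are then unavailable. Is the lowest explosive background still $1/2$?

\subsection{The parallel order}

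The simulations behind the value $2/3$ in \cite{FL} are compatible with our results, if read as a statement about the parallel order alone. Does that order have a single critical background, and is it $2/3$ in the plane? By Theorems \ref{low} and \ref{high}, a proof of either inequality must use properties of the parallel order that other orders lack.

\end{document}
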